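# How much can dilute pinning change a two-dimensional Coulomb cluster?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of 150 Coulomb particles suggest that a cluster melts in nearly the same way whether its disorder comes from pinned particles or from an irregular trap. We prove a quantitative form of this statement for large clusters. Beyond its mean-field and ideal-gas terms, the free energy depends on the trap only through the distribution of the local density. Pinning a fraction $c$ of the particles at random changes the free energy per particle by at most $Cc/\log(1/c)$, uniformly on bounded temperature ranges. Pinning therefore has no thermodynamic effect at first order in $c$. Using the recently reported universal optimality of the triangular lattice, we show that this rate is attained at zero temperature.

## I. Introduction

Quenched disorder can enter a two-dimensional solid in several ways. Prashanti, Ash and Ghosal [1] compared two of them by molecular dynamics: particles pinned in a parabolic trap, and a quartic trap with no symmetry. With $N=150$ and 2% of the particles pinned, they found almost the same melting crossover in both. Pinning has also been studied in colloids [2] and, more recently, in simulations of electron solids [3]. Elastic theories of pinned Wigner crystals [4] contain the relevant mechanism, the logarithmic softness of a planar solid under a point force. They assume a harmonic lattice, and so do not apply through melting.

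The closest rigorous results concern systems without pins. Leblé and Serfaty [5] expanded the free energy of a trapped gas under regularity assumptions on the edge of the cloud, and Peilen and Serfaty [6] added local laws. At zero temperature, a recent preprint [7] establishes that the triangular lattice is optimal. Muratov and Simon [8] have announced that the excess energy bounds the number of defects, and bounds the strain when there are no defects.

Does the agreement seen in Ref. [1] survive in large clusters, and how accurate is it? Forcing one particle onto each pin costs an energy of order one per pin, which suggests a discrepancy of order $c$. We find that it is smaller.

* In a periodic box, the free-energy cost per pin is at most $C/\log(1/c)$, for every $N$ and in every phase (Theorem 1).
* This order is exact at zero temperature (Theorem 2, which uses Ref. [7]).
* Both bounds carry over to traps. A single function of temperature describes all clean traps, including the two of Ref. [1], with no assumption on the edge of the cloud (Theorem 3).

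Section II defines the model. Sections III and IV treat the periodic system at finite and at zero temperature. Section V treats traps, and Section VI concludes.

## II. Model and Method

With $v(x)=1/|x|$, the trapped system has Hamiltonian
$$H=\sum_{i<j}v(x_i-x_j)+\sqrt N\sum_iV(x_i/\sqrt N),\qquad x_i\in\mathbb R^2.\tag1$$
For homogeneous $V$, as in Ref. [1], this scaling is a choice of units. Let $\mu$ be the probability measure minimizing $\frac12\iint v\,d\mu\,d\mu+\int V d\mu$, and let $I_V$ be the minimum. We assume that $V$ is continuous, that $V(x)/|x|\to\infty$, and that $\mu$ has a continuous density. The last property holds for $V\in C^2$ by the regularity theory of the fractional obstacle problem [9]. Both traps of Ref. [1] are thus covered.

Our reference system is a square torus of area $N$. Its energy is $W=\sum_{i<j}G(x_i-x_j)$, where $G$ is the periodic Coulomb kernel of mean zero, with Fourier multiplier $2\pi/|k|$. Put $\beta=1/T$. Under the law $P_M$, the first $M$ charges (the pins) are independent and uniform, and the others follow the Gibbs law given the pins. This law is translation invariant. The quenched free energy is
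$$\mathcal F(N,M;T)=-T\,\mathbb E\log\int e^{-\beta W}\prod_{i>M}\frac{dx_i}{N},\tag2$$
and at $T=0$ it is the limit $\mathbb E\min W$. Writing $\mathcal K$ for relative entropy,
$$\mathcal F(N,M;T)-\mathcal F(N,0;T)=T\,\mathcal K(P_M\|P_0).\tag3$$

Jensen's inequality gives $\mathcal F\le0$, and Eq. (7) below gives $W\ge-CN$. The functions $\mathcal F(N,0;T)/N$ are thus bounded and concave in $T$, hence uniformly Lipschitz in $\log T$. We set
$$f(T)=\liminf_{N\to\infty}\mathcal F(N,0;T)/N .\tag4$$

Throughout, $c=M/N$ and $\Lambda=\log(1/c)$. The disc of radius $r$ about the origin is $B_r$. We fix a smooth radial probability density $\chi$ supported in $B_1$ and put $\chi_r=r^{-2}\chi(\cdot/r)$. Constants may depend on an upper bound $T_0$ for $T$.

## III. Static Properties at Finite Temperature

**Theorem 1.** *For $1\le M\le N/16$ and $0\le T\le T_0$,*
$$0\le\mathcal F(N,M;T)-\mathcal F(N,0;T)\le\frac{CM}{\log(N/M)}.\tag5$$

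It suffices to take $T>0$, and we add the pins one at a time. Fix $m<M$. Let $\langle\cdot\rangle$ be the thermal average given $m$ pins, and $\rho$ the resulting density of mobile particles. Expectations $\mathbb E$ and norms $\|\cdot\|_p$ refer to $P_m$. By Eq. (3), the chain rule and translation invariance, it is enough to prove
$$-\mathbb E\log\rho(0)\le CA,\qquad A=\frac1{T\Lambda}.\tag6$$

### A. Fluctuations of the potential

Let $\nu=\sum_i\delta_{x_i}-1$, $h=G*\nu$ and $\mathbf E=\nabla\Delta^{-1}\nu$. Let $h_i=\sum_{j\ne i}G(x_i-x_j)$, and let $\bar h$ be its mean over the mobile particles. Let $x_*$ be the charge nearest to the origin.

**Lemma 1.** *For every $p<\infty$, the following have $L^p$ norm at most $C_p$:*

1. *the negative parts $\bar h_-$ and $h(0)_-$;*
2. *the number of charges in $B_1$, and $\sum|x_i-x_j|^{-1}$ over pairs with $x_i\in B_1$ mobile and $|x_i-x_j|\le1$;*
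3. *$\chi*h(0)$, $\int_{B_1}|\mathbf E|$, $|x_*|$, and $r\,\chi_r*\nu(0)$ for $r\ge1$.*

*Moreover $\|h(0)\|_{3/2}\le C$.*

*Proof.* We begin by integrating out one particle, a device used for clean Coulomb gases in Ref. [10]. For mobile $i$, put $\phi_i=h-G(\cdot-x_i)$, which has mean zero. Then
$$\mathbb E[e^{\beta h_i}\mid x_j,\ j\ne i]=\Big(\frac1N\int e^{-\beta\phi_i}\Big)^{-1}\le1 .$$
Hence $(h_i)_+$ has bounded moments. The same identity, with $G\ge-C$ and Jensen's inequality over $i$, gives $\mathbb E\,e^{\beta(\bar h-h(0)-C)}\le1$.

Let $\Pi(x)=(2\pi)^{-1}(1+|x|^2)^{-3/2}$. The function $\omega=v-\Pi*v=|x|^{-1}-(1+|x|^2)^{-1/2}$ is positive and has integral $2\pi$. With $\omega$ periodized,
$$h_i=\Pi*h(x_i)+\sum_{j\ne i}\omega(x_i-x_j)+O(1).\tag7$$
Let $n_{\rm mob}$ and $n_{\rm pin}$ be the counting measures of the two species, and let $(\cdot,\cdot)$ be the positive form with kernel $\Pi*G$. Summing Eq. (7),
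$$(N-m)\bar h\ge(n_{\rm mob},n_{\rm mob}+n_{\rm pin})-CN\ge-\tfrac14(n_{\rm pin},n_{\rm pin})-CN .$$
In the Hilbert space of this form, $n_{\rm pin}$ is a sum of $m$ independent, centered, bounded vectors. So $\|(n_{\rm pin},n_{\rm pin})\|_p\le C_pm$, and item 1 follows.

By translation invariance, the field
$$\mathcal B(x)=1+\Pi*h_-(x)+\max\{(h_i)_+:\ i\text{ mobile},\ |x_i-x|\le1\}$$
has bounded moments (an empty maximum is zero). If a mobile $x_i$ lies within distance one of $x$, Eq. (7) gives
$$\Pi*h_+(x_i)+\sum_{j\ne i}\omega(x_i-x_j)\le C\mathcal B(x).\tag8$$
Since pin counts are binomial, this proves item 2. It also shows that $\chi*h$ and $\chi*n_{\rm mob}$ are at most $C\mathcal B$ wherever $\chi*n_{\rm mob}>0$.

To bound $\chi*h$ elsewhere, take the maximal dyadic squares $Q$ in which the pin density exceeds $1/8$. They contain all the pins, have pin density at most $1/2$, and have sides $r_Q\ge\sqrt2$. Spreading the pins uniformly over these squares gives a density $\sigma\le1/2$. Transport along straight segments gives $\chi*(n_{\rm pin}-\sigma)=\operatorname{div}\mathbf j$. Each $Q$ contributes at most $Cr_Q^3$ to $|\mathbf j|$, on its unit neighborhood, and these neighborhoods have bounded overlap.

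A square of side $r$ is selected with probability at most $e^{-r^2/C}$. Thus $\mathbf j$ has bounded moments, averaged over space. So does $G*\operatorname{div}\mathbf j$, by the $L^p$ boundedness of Riesz transforms.

The function $g=\chi*h-G*\operatorname{div}\mathbf j$ satisfies $(-\Delta)^{1/2}g=2\pi(\chi*n_{\rm mob}+\chi*\sigma-1)$. Since $\int g_+^p(-\Delta)^{1/2}g\ge0$,
$$\tfrac12\int g_+^p\le\int(\chi*n_{\rm mob})\,g_+^p\le C\int\mathcal B\,(\mathcal B+|G*\operatorname{div}\mathbf j|)^p .$$
Together with item 1, this bounds $\chi*h$.

The field $\chi*\mathbf E$ is a Riesz transform of $\chi*h$. The difference $\mathbf E-\chi*\mathbf E$ is the convolution of $\nu$ with a kernel bounded by $C|x|^{-1}1_{B_1}$. This bounds $\int_{B_1}|\mathbf E|$, and then $r\chi_r*\nu$, because $\nu=\operatorname{div}\mathbf E$. If $|x_*|>r$ then $\chi_r*\nu(0)=-1$, which has probability at most $C_pr^{-p}$.

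Finally, $|v-\chi*v|\le C|x|^{-1}(1+|x|)^{-2}$, so item 2 bounds $h-\chi*h$ in $L^{3/2}$. ∎

### B. Response to a local shift

We next translate a disc of particles without compressing its surroundings. The logarithmic cutoff is the one familiar from Mermin–Wagner arguments [11]. Area-preserving local translations were used for the logarithmic gas by Leblé [12].

Assume for now that $N/M$ is large, and put $\ell=(N/M)^{1/8}$. Choose a smooth radial $\theta$ that equals one on $B_{4\ell}$, vanishes outside $B_{\ell^2}$, and has $|\nabla^k\theta|\le C/(\Lambda|x|^k)$ for $k=1,2,3$. For $|d|\le\ell$ define
$$S=(d_1x_2-d_2x_1)\theta,\qquad u_d=(\partial_2S,-\partial_1S),\qquad\varepsilon(x)=\frac{1_{\ell\le|x|\le2\ell^2}}{\Lambda|x|},$$
where subscripts on $d$ and $x$ denote Cartesian components. Note that $\int\varepsilon^2\le C/\Lambda$.

Take the first axis along $d$. The maps $\Phi'(z)=z+(0,\partial_1S)$ and $\Phi''(z)=z+(\partial_2S,0)$ are diffeomorphisms with the same Jacobian. Hence $\Phi_d=\Phi''\circ\Phi'^{-1}$ preserves area. It equals $x+d$ on $B_\ell$ and the identity outside $B_{\ell^2}$.

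We have $\Phi_d(x)=x+u_d(z)$ with $z=\Phi'^{-1}(x)$. Our choice of axis gives $|z-x|\le C|d|/\Lambda$, so that
$$|\nabla u_d|\le C|d|\varepsilon,\qquad|\nabla(\Phi_d-\mathrm{id}-u_d)|\le C|d|^2\varepsilon^2 .\tag9$$

Let $\Omega$ be the event that $B_{3\ell^2}$ contains no pin. Its complement has probability at most $C\ell^{-4}$. Define the force $\mathbf F$ by $d\cdot\mathbf F=\sum_iu_d(x_i)\cdot\nabla_iW$.

**Lemma 2.** *There is a random variable $\Upsilon\ge0$ such that on $\Omega$, for all $|d|\le\ell$,*
$$|W\circ\Phi_d-W-d\cdot\mathbf F|\le|d|^2\Upsilon/\Lambda.\tag{10}$$
*For every $p<\infty$, $\|1_\Omega\Upsilon\|_p\le C_p$ and $\|1_\Omega\beta\mathbf F\|_p\le C_p\sqrt A$.*

*Proof.* Set
$$K(x,y)=G(\Phi_dx-\Phi_dy)-G(x-y)-\nabla G(x-y)\cdot(u_d(x)-u_d(y)).$$
This kernel integrates to zero in each variable, because $\Phi_d$ preserves area and $\operatorname{div}u_d=0$. The remainder in Eq. (10) is therefore $\frac12\iint_{x\ne y}K\,d\nu\,d\nu$.

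Use a smooth cutoff to split $G=G_0+G_1$, with $G_0$ supported in $B_{1/2}$ and $|\nabla^kG_1|\le C_k(1+|x|)^{-1-k}$. Split $K$ accordingly. Let $\bar\varepsilon^2$ be the sum of $\varepsilon(x)^2$, $\varepsilon(y)^2$ and the mean of $\varepsilon^2$ on the shortest segment from $x$ to $y$. Taylor's formula and Eq. (9) give
$$|K_0|\le\frac{C|d|^2\bar\varepsilon^2}{|x-y|}1_{|x-y|\le1},\qquad|\nabla_x\nabla_yK_1|\le\frac{C|d|^2\bar\varepsilon^2}{(1+|x-y|)^3}.$$

On $\Omega$ the $K_0$ term involves only mobile charges, and Lemma 1(2) applies to it. In the $K_1$ term we insert $\nu=\operatorname{div}\mathbf E$, integrate by parts in both variables, and use Lemma 1(3). We decompose both integrals into unit squares and apply Minkowski's inequality. The remainder is then at most $|d|^2$ times a variable, independent of $d$, whose $L^p$ norm is at most $C_p\int\varepsilon^2\le C_p/\Lambda$.

On $\Omega$ the map $\Phi_d$ fixes the pins, so $\langle e^{-\beta(W\circ\Phi_d-W)}\rangle=1$. Taking $d$ of length $\sqrt{T\Lambda}$ along either axis yields $\langle\exp(\pm\beta F_k/\sqrt A-\Upsilon)\rangle\le1$. This bounds the moments of $\mathbf F$. ∎

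For smooth $\varphi$ supported in $B_\ell$, integration by parts along $u_d$ also gives, on $\Omega$,
$$\Big\langle\sum_i\nabla\varphi(x_i)\Big\rangle=\beta\Big\langle\mathbf F\sum_i\varphi(x_i)\Big\rangle.\tag{11}$$

### C. Cost of one more pin

A particle can be brought to the origin in two ways. Moving it alone gives the identity $\rho(0)=N^{-1}\sum_{i>m}\langle e^{-\beta(\phi_i(0)-h_i)}\rangle$. Hence
$$\rho(0)\ge\langle e^{-\beta\Xi}\rangle,\qquad\Xi=C+(h(0)-\bar h)_+,\qquad\|\Xi\|_{3/2}\le C.\tag{12}$$
This proves Eq. (6) when $N/M$ is bounded. It also shows that $\Omega^c$ contributes at most $C\beta\ell^{-4/3}\le CA$ to Eq. (6). From now on we work on $\Omega$.

Alternatively, change variables by $\Phi_d$, which takes $-d$ to the origin. Averaging over $d$ with an even probability density $k$ gives
$$\rho(0)\ge\Big\langle\sum_{|x_i|\le\ell}k(x_i)\,e^{\beta x_i\cdot\mathbf F-A|x_i|^2\Upsilon}\Big\rangle.\tag{13}$$

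Take $k=\pi^{-1}e^{-|x|^2}$ and average Eqs. (12) and (13). Keep only the term of $x_*$ if $|x_*|\le\ell$, and only the term (12) otherwise. By Jensen's inequality,
$$-\log\rho(0)\le\big\langle C+|x_*|^2(1+A\Upsilon)+\beta|x_*||\mathbf F|+\beta\Xi\,1_{|x_*|>\ell}\big\rangle.\tag{14}$$
By Lemmas 1 and 2, the right side has $L^{4/3}$ norm at most $C(1+A)$ on $\Omega$. This proves Eq. (6) for $A\ge1$.

Now let $A<1$ and put $r=\chi*\rho(0)$. The vector field $\nabla\Delta^{-1}(\chi-\chi_\ell)$ is smooth, odd and supported in $B_\ell$. Applying Eq. (11) to its components gives
$$r-1=\langle\chi_\ell*\nu(0)\rangle-\beta\Big\langle\mathbf F\cdot\int(\chi-\chi_\ell)\mathbf E\Big\rangle,\qquad\text{so}\quad\|1_\Omega(r-1)\|_p\le C_p\sqrt A.\tag{15}$$
In particular, $\Omega\cap\{r<1/2\}$ has probability at most $CA^4$. By Eq. (14) and Hölder's inequality, this event contributes at most $CA$.

For $r\ge1/2$, use Eq. (13) with $k=\chi$ and apply Jensen's inequality with weights $\chi(x_i)/r$:
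$$-\log\rho(0)\le-\log r-\frac br+2A\Big\langle\Upsilon\sum_i\chi(x_i)\Big\rangle,\qquad b=\beta\Big\langle\mathbf F\cdot\sum_ix_i\chi(x_i)\Big\rangle .$$
Here $\|1_\Omega b\|_p\le C_p\sqrt A$. By Eq. (15), the right side equals $-(r-1+b)$ up to an error with $L^1$ norm at most $CA$.

By Eq. (11), $r-1+b$ is the thermal average of $\int(\chi+\operatorname{div}(x\chi))\,d\nu$. This statistic has bounded moments, and its expectation under $P_m$ is zero by translation invariance. Restricting the expectation to $\Omega\cap\{r\ge1/2\}$ changes it by at most $C(\ell^{-2}+A^2)\le CA$. This proves Eq. (6) and Theorem 1. ∎

## IV. Ground-State Properties

We now show that the logarithm in Eq. (5) cannot be improved. Extend a configuration $X$ periodically, and let $\Theta_X(t)$ be the average over its particles $x$ of $\sum_{y\in X\setminus\{x\}}e^{-t|x-y|^2}$. Let $\triangle$ be the triangular lattice of unit density, with spacing $a$. We use the Gaussian case of the main theorem of the preprint [7]:

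**(U)** *For every periodic $X$ of unit density and every $t>0$, $\Theta_X(t)\ge\Theta_\triangle(t)$.*

Since $1/r=\pi^{-1/2}\int_0^\infty e^{-tr^2}t^{-1/2}dt$,
$$\frac WN=w_\triangle+\delta(X)+O(N^{-1/2}),\qquad\delta(X)=\int_0^\infty\frac{\Theta_X(t)-\Theta_\triangle(t)}{2\sqrt{\pi t}}\,dt\ge0,\tag{16}$$
where $w_\triangle$ is the Madelung energy. Suitable large square tori carry lattices arbitrarily close to $\triangle$, so $f(0)=w_\triangle$.

**Theorem 2.** *Given (U), there are $\kappa,c_0>0$ such that the following holds for $c\le c_0$. With probability at least $1-2e^{-\kappa M/\Lambda^2}$, every configuration containing the pins has $\delta(X)\ge\kappa c/\Lambda$.*

### A. Defects and strain

For a pair of particles write $s=|x-y|^2/a^2$. In $\triangle$ this is always a positive integer. Fix a small $\epsilon_0>0$. A pair is a *bond* if $|s-1|\le\epsilon_0$, and *close* if $s\le1/2$. A particle is *good* if

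* (a) every pair within distance $3a$ of it has $s$ within $\epsilon_0$ of a positive integer, and
* (b) it has six bonds.

Otherwise it is *bad*. Counting per period, set
$$ND=\#\{\text{bad particles}\}+\#\{\text{close pairs}\}+\sum_{\rm bonds}(s-1)^2 .$$
Divide the torus into squares $Q$ of side between $a/4$ and $a/2$, containing $N_Q$ particles. For any family $\mathcal C$ of them,
$$\sum_{Q\in\mathcal C}N_Q^2\le|\mathcal C|+4\,\#\{\text{close pairs}\}.\tag{17}$$

The neighbors of a good particle form a nearly regular hexagon of bonds, so we can use the lattice charts of Theil [13]. Suppose that $R\ge a$ and that all particles within $CR$ of $x\in X$ are good. Then there are six maps $\Psi:\triangle\cap B_{4R}\to X$ with $\Psi(0)=x$ that preserve bonds and orientation. They are bi-Lipschitz with constants near one, and they cover all particles within $R$ of $x$. A chart is determined by the image of any one oriented bond.

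**Lemma 3.** *Given (U), $D\le C\delta(X)$.*

*Proof.* The function $\mathcal L(z)=\Theta_X(z/a^2)-\Theta_\triangle(z/a^2)$ is analytic for $\operatorname{Re}z>0$. By (U), $\int_1^2|\mathcal L|\le C\delta$. Put $\mathcal L_*=\max_{|\tau|\le2\pi}|\mathcal L(1+i\tau)|$.

*Step 1: $D\le C\mathcal L_*$.* Let $\operatorname{sinc}s=\sin(\pi s)/(\pi s)$. The three functions
$$e^{-s}\sin^2\pi s,\qquad e^{-s}\operatorname{sinc}^2s,\qquad s\,e^{1-s}\operatorname{sinc}^2(s-1)$$
are integrals of $e^{-(1+i\tau)s}$ against finite measures on $|\tau|\le2\pi$. Their pair sums per particle therefore differ by $O(\mathcal L_*)$ from the lattice values, which are $0$, $0$ and $6$.

The first two functions give the bound $CN\mathcal L_*$ for the bond sum in $ND$, the number of close pairs, and the number of pairs violating (a). By Eq. (17), the same bound holds for the number of particles violating (a) and for the number of their bonds.

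The third function differs from the indicator of a bond by at most $Ce^{-s}\sin^2\pi s$. The mean number of bonds at a particle is thus $6+O(\mathcal L_*)$. A particle satisfying (a) has at most six bonds, so at most $CN\mathcal L_*$ such particles violate (b).

*Step 2: $|\mathcal L|\le C(D+\delta)$ on each compact subset of $\operatorname{Re}z>0$.* Join $0$ to $\lambda\in\triangle\setminus\{0\}$ by a chain of $O(|\lambda|)$ triangles. The distance $|\Psi(\lambda)-\Psi(0)|$ is determined by the bond lengths along the chain. With $s_\lambda=|\lambda|^2/a^2$, Taylor expansion gives
$$|\Psi(\lambda)-\Psi(0)|^2/a^2=s_\lambda+\sum_b\alpha_{\lambda b}(s_{\Psi b}-1)+O\Big(|\lambda|^C\sum_b(s_{\Psi b}-1)^2\Big).$$
Here $b$ runs over the bonds of the chain, each given an orientation, and $|\alpha_{\lambda b}|\le C|\lambda|^C$. Uniform dilation shows that $\sum_b\alpha_{\lambda b}=s_\lambda$.

By Eq. (17), there are at least $6N-C|\lambda|^2ND$ charts with $R=|\lambda|$, and at most $6N+CND$ oriented bonds. For fixed $b$, the map $\Psi\mapsto\Psi b$ is injective. Hence
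$$\frac1{6N}\sum_\Psi(s_{\Psi b}-1)=\bar s+O(|\lambda|^2D),\qquad\bar s=\frac1{6N}\sum_{\text{oriented bonds}}(s-1).$$
A pair at distance at most $R\ge a$ that these charts miss lies within $CR$ of a bad particle. By Eq. (17), there are at most $CR^4ND$ such pairs. The Gaussian weights absorb all these powers, so
$$\mathcal L(z)=-\bar s\,z\sum_\lambda s_\lambda e^{-zs_\lambda}+O(D).$$
Integration over $[1,2]$ gives $|\bar s|\le C(D+\delta)$, which completes Step 2.

*Step 3.* Let $\mathcal R=[\frac12,3]+i[-7,7]$. By Montel's theorem and the identity theorem, for each $\eta>0$ there is a constant $C_\eta$, independent of the analytic function $\mathcal L$, such that
$$\mathcal L_*\le\eta\max_{\mathcal R}|\mathcal L|+C_\eta\int_1^2|\mathcal L| .$$
Steps 1 and 2 give $D\le C\eta(D+\delta)+CC_\eta\delta$. Taking $\eta$ small proves the lemma. ∎

### B. Mismatch between the pins and the lattice

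*Proof of Theorem 2.* Put $r=(10/c)^{1/2}$, $J=\lceil\sqrt\Lambda\,\rceil$ and $R=Jr$. Pack the torus with boxes of side $R$, each divided into $J^2$ cells of side $r$. We may assume $M\ge\Lambda^2$, since otherwise the claim is empty for small $\kappa$. The number of boxes is then of order $M/\Lambda$.

Fix a small $\eta$. Call a box *compatible* if, outside at most $\eta J^2$ of its cells, all its pins lie within $\eta$ of one congruent copy of $\triangle$. This property depends only on the pins.

On a box, $C_\eta R$ lattices approximate all such copies to accuracy $\eta$. For each of these lattices and each choice of exceptional cells, compatibility requires a fixed half of the box to be free of pins. A box is thus compatible with probability at most $C_\eta R\,2^{J^2}e^{-5J^2}$, which tends to zero with $c$. Moving one pin affects at most two boxes. By the bounded-differences inequality, at most half the boxes are compatible, except with probability $e^{-M/(C\Lambda^2)}$.

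Suppose that some $X$ containing the pins has $\delta(X)<\kappa c/\Lambda$. By Lemma 3, for at least three quarters of the boxes, the contribution to $ND$ from within distance $CR$ is at most $C\kappa<1$. We show that these boxes are compatible.

An empty box is compatible. Any other such box has no bad particle nearby, so it is covered by a chart. The piecewise affine extension of this chart satisfies $\int\operatorname{dist}^2(\nabla\Psi,SO(2))\le C\kappa$. The rigidity theorem [14] states that, on a disc, this integral controls $\int|\nabla\Psi-O|^2$ for a single rotation $O$, with a universal constant. With Poincaré's inequality, the particles are therefore $\gamma+u(\gamma)$, where $\gamma$ runs over a congruent copy of $\triangle$ and
$$\int|\nabla u|^2+R^{-2}\int|u|^2\le C\kappa .$$

On a square of side $3r$, the discrete Sobolev inequality reads
$$\max|u|^2\le C\log r\int|\nabla u|^2+Cr^{-2}\int|u|^2 .$$
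Summing over the tripled cells gives $\sum\max|u|^2\le C\kappa J^2$. In particular $|u|\ll r$. For $\kappa\ll\eta^3$, at most $\eta J^2$ cells contain a particle displaced by more than $\eta$, so the box is compatible.

Three quarters of the boxes are then compatible, which happens only on the exceptional event above. ∎

## V. Local Density Analysis of the Traps

We return to Eq. (1). Let $n(x)=\mu(x/\sqrt N)$, and let $U$ be a closed disc on which $\mu>0$. The pins are independent and uniform in $\sqrt N\,U$, and $M/N\to c$. Define
$$F_{N,M}=\mathbb E\Big[-T\log\int e^{-\beta H}\prod_{i>M}dx_i+T\sum_{j\le M}\log\frac{n(x_j)}N\Big],$$
with $F_{N,M}=\mathbb E\min H$ at $T=0$. The last sum restores the ideal entropy of the pinned particles. It affects neither the energy nor the specific heat.

**Theorem 3.** *For each $T\in[0,T_0]$, as $N\to\infty$,*
$$F_{N,0}=N^{3/2}I_V+NT\int\mu\log\frac\mu N+N\int\mu^{3/2}f\Big(\frac T{\sqrt\mu}\Big)+o(N).\tag{18}$$
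*For small $c$, with constants depending only on $V$, $U$ and $T_0$,*
$$-o(N)\le F_{N,M}-F_{N,0}\le\frac{CNc}{\log(1/c)}+o(N).\tag{19}$$
*For $T>0$, the relative entropy of the pinned to the clean law of the unlabeled configuration is at most $\beta(F_{N,M}-F_{N,0})+o(N)$. For $T=0$, given (U), the difference in Eq. (19) is at least $\kappa Nc/\log(1/c)-o(N)$.*

### A. Comparison with periodic cells

Now put $\nu=\sum\delta_{x_i}-n$. The Euler–Lagrange condition for $\mu$ gives
$$H=N^{3/2}I_V+\mathcal W+\sum_i\zeta(x_i),\qquad\mathcal W=\tfrac12\iint_{x\ne y}v\,d\nu\,d\nu .\tag{20}$$
Here $\zeta\ge0$ vanishes on the cloud, and $\zeta(x)\ge|x|$ for $|x|\ge C\sqrt N$.

Let $p=1_U/|U|$ and $s_0=\int p\log(p/\mu)$. By the Gibbs variational principle, $F_{N,M}+TMs_0$ is the minimum of $\mathbb EH+T\int P\log P$ over laws $P$ with the prescribed pin marginal.

As a first trial law, take the mobile particles independent, with profile $(\mu-cp)/(1-c)$, using the exact ratio $c=M/N$. Then $\mathbb E\mathcal W\le0$, and
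$$\int P\log P=N\int\mu\log(\mu/N)+Ms_0+O(Nc^2).\tag{21}$$
Any law has $T\int P\log P+\mathbb E\sum\zeta(x_i)\ge-TN\log N-CN$. The minimizing law therefore has $\mathbb E\mathcal W\le CN$. Splitting $v=\Pi*v+\omega$ as before, we obtain
$$\mathbb E\int|\widehat{\chi*\nu}|^2\frac{d\xi}{|\xi|}+\mathbb E\mathcal N\le CN,\qquad\mathcal N=N+\sum_{\text{unit squares }q}|\nu|(q)^2.\tag{22}$$

We shall average over the position and size of a grid, in the spirit of Refs. [15]. Let $\gamma(x)=(1-|x_1|)_+(1-|x_2|)_+$, and let $G^{(1)}$ be the Coulomb kernel of the unit torus. Three kernels $Z$ will occur:

1. $\gamma G^{(1)}-v$;
2. $\gamma$;
3. on the unit torus, the periodization of $\gamma v$, minus its mean, minus $G^{(1)}$.

Each is bounded, and each has $\widehat Z\le C$. At distance $t$ from $\mathbb Z^2$ they satisfy $|\nabla Z|\le C/t$ and $|\nabla^2Z|\le C/t^2$, apart from jumps of $\nabla Z$ across grid lines. Outside $[-1,1]^2$ the first equals $-v$.

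It follows that second differences with steps up to $\epsilon\le1$, maximized over $\epsilon$-neighborhoods, have integral at most $C\epsilon^2\log(2/\epsilon)\le C\epsilon^{3/2}$. In particular $|\widehat Z(\xi)|\le C|\xi|^{-3/2}$ for $|\xi|\ge1$. Put $Z_L=L^{-1}Z(\cdot/L)$. Comparing $Z_L$ with $Z_L*\chi*\chi$ gives
$$\iint_{x\ne y}Z_L\,d\nu\,d\nu\le C\int\min\{L|\xi|,(L|\xi|)^{-1/2}\}\,|\widehat{\chi*\nu}|^2\frac{d\xi}{|\xi|}+\frac{C\mathcal N}{\sqrt L},\tag{23}$$
with a Fourier sum in the periodic case.

For $k$ charges, $m$ of them pinned, on a torus of side $L$, scaling gives the free energy
$$\mathcal F_L(k,m)=\sqrt{n'}\,\mathcal F(k,m;T/\sqrt{n'}),\qquad n'=k/L^2.$$
By Jensen's inequality, $\mathcal F_L(k+1,0)\le\mathcal F_L(k,0)$.

### B. Upper bound

Fix $\eta>0$. Divide the cloud into macroscopic squares on which $n$ varies by much less than $\eta^2$. Discard those that meet the boundary of the pinned disc or on which $n<\eta$ somewhere.

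In each remaining square, choose a large $k_0$ that attains the lower limit (4) at temperature $T/\sqrt n$ to within $C\eta$. Tile the square with cells of side $L$, where $nL^2/k_0\in[1+\eta,1+3\eta]$.

In the product law of Section V A, replace the densities by their averages on these cells. The pin law is unchanged. The change of density is uniformly $o(1)$ and neutral on each cell, so it alters the energy and the entropy by $o(N)$.

Now condition on which particles lie in each cell. If a cell has $k\in[k_0,2k_0]$ charges and $m\le Cck$ pins, resample its mobile particles from the periodic Gibbs law given its pins. As $k_0\to\infty$, this applies to all but a vanishing fraction of the cells.

Every particle remains uniform in its cell, and the cells are conditionally independent. The mean interactions between cells and with the background are therefore unchanged. Within a cell, translation invariance shows that the mean energy changes by $\mathbb E[W+\sum_{i<j}Z_L(x_i-x_j)]$, with $Z$ the third kernel. Since $|\xi|^{-3/2}\le1+|\xi|^{-2}$, Eq. (23) and Lemma 1 bound the $Z_L$ term by $C_\eta L^{3/2}$.

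By Theorem 1, each resampled cell thus changes the variational functional by at most
$$\mathcal F_L(k,m)+C_\eta L^{3/2}\le\mathcal F_L(k_0,0)+Ckc/\Lambda+C_\eta L^{3/2}.$$
The constant in the pin term does not depend on $\eta$, because $\mu$ is bounded below on $U$. We sum over cells, use Eq. (21), and let $N\to\infty$, then $k_0\to\infty$, then $\eta\to0$. This bounds $F_{N,M}$ by the right side of Eq. (18) plus $CNc/\Lambda$.

At $T=0$ we use the same construction and send the resampling temperature to zero at fixed $L$.

### C. Lower bounds

Take the minimizing law and a randomly translated grid of side $L$. Let $W_Q$ be the periodic energy of the $N_Q$ particles in a cell $Q$. The grid average of $\sum_QW_Q$ is the pair energy with kernel $(\gamma G^{(1)})_L$. This kernel has integral zero and $n$ varies slowly, so subtracting the background changes that energy by $o(N)$.

Apply Eqs. (22) and (23) to the first two kernels. The weights in Eq. (23) have a bounded sum over dyadic $L$. For each large $j_0$ there is therefore an $L=2^j$, with $j_0\le j\le2j_0$, such that
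$$\mathbb E\mathcal W\ge\mathbb E\sum_QW_Q-\frac{CN}{j_0}-o(N),\qquad\mathbb E\sum_Q\frac{\nu(Q)^2}{L^2}\le\frac{CN}L.\tag{24}$$
The second bound says that $N_Q/L^2$ approaches $n$ in mean square as $j_0\to\infty$.

*Clean trap.* Let $M=0$ and $\rho_Q=\mathbb EN_Q/L^2$, for a fixed grid. Condition on the cell containing each particle. The variational principle within cells, and subadditivity of entropy for the cell labels, give
$$\mathbb E\sum_QW_Q+T\int P\log P\ge\sum_Q\mathbb E\mathcal F_L(N_Q,0)+TL^2\sum_Q\rho_Q\log\frac{\rho_Q}N .$$
Outside $B_{C\sqrt N}$, the term $\zeta$ absorbs the negative part of $T\rho_Q\log\rho_Q$ up to $o(N)$.

Equation (4) bounds $\mathcal F_L$ from below uniformly for densities in compact subsets of $(0,\infty)$. At other densities we use $\mathcal F_L\ge-CL^2(N_Q/L^2)^{3/2}$. With Eq. (24), the sums are bounded below in the limit by the integrals in Eq. (18). This proves Eq. (18) and the upper bound in Eq. (19).

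*Pins at $T>0$.* The relative entropy of the labeled laws is $\beta(F_{N,M}-F_{N,0})+Ms_0$. Given the unlabeled configuration, the clean law assigns the first $M$ labels uniformly without replacement. Test the conditional relative entropy with $\sum_{j\le M}\log(p/\mu)(x_j/\sqrt N)$. By the inequalities of Maclaurin and Jensen, its mean is at least
$$Ms_0-M\log\mathbb E\Big[\frac1N\sum_i\frac p\mu\Big(\frac{x_i}{\sqrt N}\Big)\Big]=Ms_0-o(N),$$
where the last step uses Eq. (24). The chain rule gives the stated entropy bound, and with it the lower bound in Eq. (19).

*Pins at $T=0$.* The lower bound in Eq. (19) is immediate. For the sharper one, consider a cell inside the pinned disc. As $L\to\infty$ it contains $(1+o(1))cL^2/|U|$ uniform pins with high probability. By a union bound, Theorem 2 then holds simultaneously for all $N_Q\in[nL^2/2,2nL^2]$, with probability tending to one. For these cells,
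$$W_Q\ge L^2(N_Q/L^2)^{3/2}\big(w_\triangle+\kappa'c/\Lambda-o(1)\big)$$
with some $\kappa'>0$. The other cells are bounded as in the clean trap. Summing in Eq. (24) and using $f(0)=w_\triangle$ completes the proof of Theorem 3. ∎

### D. Consequences for melting

The mean energy is $\mathcal E_{N,M}=\partial_\beta(\beta F_{N,M})$. For fixed $0<\beta_1<\beta_2$, Theorem 3 gives
$$\limsup_{N\to\infty}\frac1N\Big|\int_{\beta_1}^{\beta_2}(\mathcal E_{N,M}-\mathcal E_{N,0})\,d\beta\Big|\le\frac{Cc}{\log(1/c)} .$$
A melting crossover located by an equal-area rule, between fixed solid and liquid reference energies, therefore shifts by $O(c/\log(1/c))$.

By Eq. (18), the thermal part of the clean caloric curve depends on the trap only through the distribution of the values of $\mu$. The symmetry of the trap and the chaos of its single-particle orbits play no further role.

Structural observables, such as the histogram of $|\psi_6|$ studied in Ref. [1], are constrained by the entropy bound. Any event with clean probability at most $e^{-\alpha N}$ has pinned probability at most $Cc/[\alpha T\log(1/c)]+o(1)$.

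## VI. Conclusion

The similarity observed in Ref. [1] has a precise thermodynamic form for large clusters. An irregular trap changes only the local densities at which one bulk free energy is sampled. Random pins add at most $Cc/\log(1/c)$ per particle, because a slow shear can bring a particle onto a pin at vanishing cost.

These statements are unconditional and assume nothing about the phase. The matching lower bound at $T=0$ is the only conclusion that relies on the preprint [7]. We do not claim that the rate is sharp at fixed $T>0$, and our constants give no numerical prediction for $N=150$. The relaxation times measured in Ref. [1] lie outside this equilibrium analysis.
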